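\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\Z{\mathbb Z}
\newcommand\Zhat{\hat{\mathbb Z}}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\A{\mathbb A}
\newcommand\af{\mathbb A_f}
\newcommand\PP{\mathcal P}
\newcommand\GG{\mathcal G}
\newcommand\EE{\mathcal E}
\newcommand\aaa{\mathfrak a}
\newcommand\Sg{\mathfrak S}
\newcommand\eps{\varepsilon}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\Eis{\operatorname{Eis}}
\newcommand\Ad{\operatorname{Ad}}
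\newcommand\enu[1]{\smallskip\newline\makebox[8mm][l]{\rm(#1)}}

\begin{document}

\title{Eisenstein series and KMS-weights of Connes-Marcolli systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study KMS-weights concentrated on non zero-divisors for the Connes-Marcolli type systems of an arbitrary reductive group over $\Q$. We prove that every extremal such weight either is an Eisenstein series attached to a proper parabolic subgroup, or is invariant under the adelic points of all simply connected isotropic factors. The same method shows that the positive eigenmeasures of the Hecke operators, with no assumptions at the infinite place, are exactly the Eisenstein series in Godement's range. For $\GL_n$ we list the extremal weights. For every $\beta>n-1$, $n\ge2$, they include a continuum of weights of type II$_\infty$.
\end{abstract}


\maketitle

\section*{Introduction}

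The system of Bost and Connes~\cite{bc} was extended to $\GL_2$ by Connes and Marcolli~\cite{cm} and to Shimura varieties by Ha and Paugam~\cite{hp}. Connes and Marcolli found the KMS$_\beta$-states of the $\GL_2$-system for $\beta>2$. Laca, Larsen and Neshveyev~\cite{lln} proved uniqueness for $1<\beta\le2$, using equidistribution of Hecke points~\cite{cou}. Their method has since been carried over to $\GL_n$ by Shen~\cite{sh} and to $\operatorname{GSp}_4$ by Abouamal~\cite{ab}.

These results concern states. When the group is isotropic the algebra is nonunital, and the natural equilibrium objects are KMS-weights: it is weights that are preserved by Morita equivalence~\cite{ln}, and the general framework of~\cite{lln} is set up for them. For graph algebras their classification is a Martin boundary problem~\cite{th}. In the arithmetic setting an unbounded weight is a measure with infinite mass in the cusps, so the $L^2$-methods used for states do not apply. To our knowledge such weights have not been determined even for $\GL_2$.

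We show that the unbounded weights are Eisenstein series. Our main result, Theorem~\ref{main}, holds for every connected reductive $\Q$-group $G$ and every choice of integral structure at the primes. It says that an ergodic locally finite $G(\Q)$-invariant measure either is a convergent Eisenstein series attached to a proper parabolic subgroup, or is finite modulo the split center and invariant under the adelic points of every simply connected isotropic factor of $G$. The same method gives Theorem~\ref{eigen}: a positive Radon measure on $G(\Q)\backslash G(\A)$ which is an eigenvector of the spherical Hecke operators is an Eisenstein series with parameter in Godement's range. No growth condition and no differential equation are assumed. In Theorem~\ref{gln} we make the classification explicit for $\GL_n$. It turns out that uniqueness in the critical interval is a feature of the normalization: the unique state, which has type III$_1$, coexists with a continuum of weights of type II$_\infty$.

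The idea of the proof is to lift a measure to pairs consisting of a point and a rational parabolic subgroup. Reduction theory provides such a lift, but it does not commute with the Hecke operators. We observe that it satisfies an inequality for constant terms which the Hecke operators do preserve. This allows us to pass to a limit in a compactification of the set of parabolic subgroups and obtain an equivariant lift. Nondivergence of unipotent flows then turns the inequality into Godement's convergence condition.

The use of nondivergence to prove finiteness of a measure goes back to Dani~\cite{da}. Theorem~\ref{eigen} is a nonarchimedean counterpart of the relation between Eisenstein series, positive Laplace eigenfunctions and horocycle invariant Radon measures, see~\cite{jm,ls}.

Two limitations should be stated. We treat only weights concentrated on non zero-divisors; for states of the $\GL_2$-system this is automatic when $\beta\ne0,1$~\cite{lln}, but for weights it is a restriction. And we turn Theorem~\ref{main} into an explicit list only for $\GL_n$.

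\section{Reduction theory and admissible measures}\label{sred}

Let $G$ be a connected reductive group over $\Q$. We use standard notation and facts from~\cite{go} and~\cite[Chapter~I]{mw}. Parabolic subgroups are defined over $\Q$, and $G$ is one of them. Fix a minimal one $B$, with unipotent radical $N$, and call those containing $B$ standard. For a standard $P=M_PN_P$ let $A_P$ be the maximal split torus in the center of $M_P$, and let $\aaa_P^*$ be the real span of the rational characters of $P$. Put $A=A_G(\R)^0$.

Fix a maximal compact subgroup $K=K_\infty K_f$ in good position, so that $G(\A)=B(\A)K$, all $K_p$ are special, and $K_p=G(\Z_p)$ for almost all $p$. Define $H_P\colon G(\A)\to\aaa_P$ by $e^{\chi(H_P(bk))}=|\chi(b)|$ for $b\in P(\A)$ and $k\in K$. Let $\hat\Delta_P\subset\aaa_P^*$ be the set of fundamental weights $\varpi_Q$, indexed by the maximal proper parabolic subgroups $Q\supset P$. Fix also an open subgroup $U=\prod_pU_p$ of $K_f$.

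Put $X=G(\Q)\backslash G(\A)$. All measures are positive, and convergence of measures is vague. We identify measures on $P(\Q)\backslash G(\A)$ with left $P(\Q)$-invariant measures on $G(\A)$.

For a standard maximal $Q$ and $\gamma\in G(\Q)$ put $d_{\gamma Q\gamma^{-1}}(g)=\varpi_Q(H_Q(\gamma^{-1}g))$. By reduction theory, for every $t$ only finitely many of the functions $d_Q$ take a value $\ge t$ on a given compact set. Moreover, there is $c_0$ such that $G(\A)=G(\Q)\Sg$, where
$$
\Sg=\{g\mid\alpha(H_B(g))\ge-c_0\ \text{for all simple roots}\ \alpha\}.
$$
Hence the set $R(g)=\{\gamma B\gamma^{-1}\mid\gamma\in G(\Q),\ \gamma^{-1}g\in\Sg\}$ is finite and nonempty. Let $\pi_0(g)$ be the uniform probability measure on $R(g)$. The map $\pi_0$ is $G(\Q)$-equivariant and right $AK$-invariant.

\begin{lemma}\label{thick}
There is a compact set $\Omega\subset G(\R)$ with $H_G(\Omega)=0$ such that $N(\A)g\subset N(\Q)g\Omega U$ for all $g\in\Sg$.
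\end{lemma}

\bp Multiplying $g$ on the left by an element of $B(\Q)$, we may assume that $g=bak$, where $b$ lies in a fixed compact subset of $B(\A)$, $a\in A_B(\R)^0$ has all simple roots bounded away from zero, and $k\in K$. Then $g_f$ lies in a fixed compact set, so $g_f^{-1}Vg_f\subset U$ for a fixed open subgroup $V\subset N(\af)$. We have $N(\A)=N(\Q)CV$ for a compact $C\subset N(\R)$. The sets $g_\infty^{-1}Cg_\infty$ are uniformly bounded and consist of unipotent elements. Let $\Omega$ be the closure of their union. \ep

The next lemma is a form of nondivergence of translated horospheres, cf.~\cite{ms}. We deduce it from the following case of~\cite[Theorem~5.2]{km}. There are $c,\delta>0$, depending only on $d$, with this property. Let $u_s$ be a unipotent one-parameter subgroup of $\SL_d(\R)$, $\Lambda\subset\R^d$ a lattice and $0<\eta\le\rho\le1/d$. If for every primitive subgroup $\Lambda'\subset\Lambda$ the covolume of $u_s\Lambda'$ is at least $\rho$ for some $s\in[0,T]$, then $u_s\Lambda$ has a nonzero vector shorter than $\eta$ for at most a proportion $c(\eta/\rho)^\delta$ of the $s\in[0,T]$.

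\begin{lemma}\label{nondiv}
For all $t,\eps>0$ there is a set $C\subset X$, compact modulo $A$, such that if $\varpi(H_B(g))\le t$ for all $\varpi\in\hat\Delta_B$, then $ng\in C$ for all $n$ outside a subset of $N(\Q)\backslash N(\A)$ of probability at most $\eps$.
\end{lemma}

\bp We may assume that $g\in B(\A)$. Fix a lattice in $\mathfrak g=\operatorname{Lie}G$ and put
$$
\Lambda(h)=\Ad(h_\infty)^{-1}\big(\mathfrak g(\Q)\cap\Ad(h_f)\mathfrak g(\Zhat)\big).
$$
By the Mahler criterion, the set of $h\in X$ such that $\Lambda(h)$ has no nonzero vector shorter than $\eta$ is compact modulo $A$. The primitive subgroups of $\Lambda(h)$ correspond to rational subspaces of $\mathfrak g$. The one with Pl\"ucker vector $w$ has covolume equal to the adelic norm $\|\Ad(h)^{-1}w\|$.

Suppose $w$ is fixed by $N$, and let $w_\chi$ be a nonzero $A_B$-weight component of $w$. It is again rational and $N$-fixed, so $\chi$ is a nonnegative combination of fundamental weights. Since $M_B(\Q)A_B(\R)^0\backslash M_B(\A)$ is compact, we get
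$$
\|\Ad(g)^{-1}w\|\ge c_1e^{-\chi(H_B(g))}\ge\rho,
$$
where $\rho>0$ depends only on $t$.

For a suitable arithmetic lattice $\Gamma_N\subset N(\R)$, the distribution of $\Lambda(ng)$ is the same for $n\in N(\Q)\backslash N(\A)$ as for $n\in\Gamma_N\backslash N(\R)$. Choose a one-parameter subgroup $n_s$ which equidistributes in this nilmanifold. It lies in no proper $\Q$-subgroup of $N$. So if a rational vector $w$ is not $N$-fixed, the norm $\|\Ad(n_sg)^{-1}w\|$ is unbounded in $s$. Only finitely many primitive subgroups have covolume less than $\rho$ at $s=0$. Therefore the quoted estimate applies to $\Lambda(n_sg)$ for all large $T$. Let $T\to\infty$ and choose $\eta$ with $c(\eta/\rho)^\delta\le\eps$. \ep

\begin{definition}
A measure $\omega$ on $P(\Q)\backslash G(\A)$ is of \emph{finite type} if
$$
\omega\{g\mid\|H_G(g)\|\le t,\ \varpi(H_P(g))\le t\ \text{for all}\ \varpi\in\hat\Delta_P\}<\infty\ \ \text{for every}\ t.
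$$
The \emph{Eisenstein series} of a $P(\Q)$-invariant measure $\omega$ on a $G(\Q)$-space is $\Eis\omega=\sum_{\gamma\in G(\Q)/P(\Q)}\gamma\omega$.
\end{definition}

For a measure on $P(\Q)\backslash G(\A)$ the Eisenstein series is its image in $X$. It is a Radon measure if $\omega$ is of finite type, because the functions $d_Q$ are uniformly bounded above on compact sets.

Let $\PP$ be the countable set of all parabolic subgroups. We topologize it by declaring the sets $\{P\mid P\subset Q\}$, with $Q$ maximal, to be clopen. This identifies $\PP$ with the set of simplices of the Tits building, which is closed in the space of all sets of vertices. So $\PP$ is compact and metrizable, and the space
$$
\tilde X=G(\Q)\backslash(G(\A)\times\PP)
$$
is locally compact and maps properly onto $X$. As a Borel space it is the disjoint union of the spaces $P(\Q)\backslash G(\A)$ over the standard $P$, so a measure $\omega$ on $\tilde X$ has components $\omega_P$. By reduction theory the sets
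$$
O_t=\{(g,P)\mid d_Q(g)<t\ \text{for all maximal}\ Q\supset P\}
$$
are open. Each of them contains the whole component $P=G$. For a Radon measure $\nu$ on $X$ we denote by $\nu^\flat$ its lift $\int\delta_g\otimes\pi_0(g)\,d\nu(g)$ to $\tilde X$.

A \emph{Hecke operator} $T$ is given by a Radon measure $\kappa$ on $G(\af)$ invariant under conjugation by $U$. It acts on measures on $X$ and $\tilde X$ by
$$
\int f\,d(T\omega)=\int T^*f\,d\omega,\ \ \text{where}\ \ (T^*f)(x)=\int f(xs^{-1})\,d\kappa(s).
$$
For a right $U$-invariant lower semicontinuous function $f\colon X\to[0,\infty]$ put
$$
f_B(g)=\int_{N(\Q)\backslash N(\A)}f(ng)\,dn\ \ \text{and}\ \ f^\Omega(g)=\sup_{h\in\Omega}f(gh).
$$

\begin{definition}
A Radon measure $\omega$ on $\tilde X$ is \emph{elementary} if $\omega=\omega_B$ and
\begin{equation}\label{econst}
\int f_B\,d\omega\le\int f^\Omega\,d\omega
\end{equation}
for all $f$ as above. It is \emph{admissible} if it is a limit of elementary measures.
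\end{definition}

The admissible measures form a closed convex cone. The following result is our basic tool.

\begin{proposition}\label{cone}
We have:
\enu{i} the measure $\nu^\flat$ is elementary for every Radon measure $\nu$ on $X$;
\enu{ii} if $\omega$ is elementary and $T\omega$ is Radon, then $T\omega$ is elementary;
\enu{iii} for all $t,\eps>0$ there is a set $C\subset X$, compact modulo $A$, such that
\begin{equation}\label{etight}
(1-\eps)\int_{O_t}\psi\circ H_G\,d\omega\le\int_C\psi\circ H_G\,d\nu
\end{equation}
for every admissible $\omega$ with image $\nu$ in $X$ and every $\psi\ge0$ in $C_c(\aaa_G)$.

In particular, all components of an admissible measure are of finite type.
\end{proposition}

\bp The measure $\nu^\flat$ is concentrated on $B(\Q)\backslash\Sg$, where $f_B\le f^\Omega$ by Lemma~\ref{thick}. This gives (i). Part (ii) holds because $T^*(f_B)=(T^*f)_B$ and $(T^*f)^\Omega\le T^*(f^\Omega)$.

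For (iii) enlarge the set given by Lemma~\ref{nondiv} to an open $AU$-invariant set $C_0$ which is relatively compact modulo $A$, and let $C$ be the closure of $C_0\Omega^{-1}$. For $f=1_{C_0}\,\psi\circ H_G$ we have $f_B\ge(1-\eps)\psi\circ H_G$ on the $B$-component of $O_t$, and $f^\Omega\le1_C\,\psi\circ H_G$. So \eqref{etight} holds for elementary measures. It passes to limits, since $O_t$ is open and the function $1_C\,\psi\circ H_G$ is upper semicontinuous with compact support in $\tilde X$. \ep

\section{Invariant measures and KMS-weights}\label{smain}

For every prime $p$ fix a $U_p$-biinvariant set $S_p$ with $U_p\subset S_p\subset G(\Q_p)$. Put
$$
Y=\Big\{y\in\prod_pG(\Q_p)\ \Big|\ y_p\in S_p\ \text{for almost all}\ p\Big\},\ \ Y_0=\prod_pS_p,\ \ Z=G(\R)\times Y.
$$
The group $G(\A)$ acts on $Z$ on the left. We call a Borel measure $\mu$ on $Z$ \emph{locally finite} if $\mu(C\times sY_0)<\infty$ for all compact $C\subset G(\R)$ and $s\in G(\af)$, and \emph{homogeneous} if it is scaled by a character of $A$.

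In the systems of~\cite{cm,hp,lln} the group $G$ is the unit group of an algebraic monoid $\mathcal M$, and $S_p$ is the set of integral points of $\mathcal M$ in $G(\Q_p)$. Then $Y$ is the set of points of $\mathcal M(\af)$ which are invertible at every prime. The dynamics is defined by a character $\chi$ of $G$. The relevant measures are the Radon measures scaled by $|\chi|^{-\beta}$ under $G(\Q)$; where the action is free they correspond bijectively to KMS$_\beta$-weights, see~\cite[Proposition~2.1]{lln} and~\cite[Theorem~3.2]{ct}. We call a weight \emph{regular} if its measure is concentrated over $Y$. Lifting this measure to $Z$ and multiplying it by $|\chi(g_\infty)|^\beta$, we obtain a homogeneous locally finite $G(\Q)$-invariant measure. From now on we work with such measures.

Normalize Haar measures so that each $U_p$ has mass one. For a finite set $F$ of primes put
$$
Z_F=\{(g,y,s)\in Z\times G(\af)\mid s_p^{-1}y_p\in U_p\ \text{for}\ p\in F,\ \ s_p^{-1}y_p\in S_p\ \text{for}\ p\notin F\}.
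$$
Define $q_F\colon Z\times G(\af)\to G(\A)$ by $q_F(g,y,s)=(g,(y_p)_{p\in F},(s_p)_{p\notin F})$. Given a measure $\mu$ on $Z$, let $\nu_F$ be the image under $q_F$ of the restriction of $\mu\times ds$ to $Z_F$. Since $\nu_\emptyset(C\times sU)=\mu(C\times sY_0)$, the measure $\mu$ is locally finite if and only if $\nu_\emptyset$ is Radon, and then all $\nu_F$ are Radon. For $E\subset F$ the substitution $t_p=s_p^{-1}y_p$ gives
\begin{equation}\label{egibbs}
\int_{Z_E}f(q_E,q_F)\,d\mu\,ds=\int\int_{S_{F\setminus E}}f(xt^{-1},x)\,dt\,d\nu_F(x),
\end{equation}
where $S_{F\setminus E}=\prod_{p\in F\setminus E}S_p$. If $\mu$ is $P(\Q)$-invariant, the same formula holds modulo $P(\Q)$, and we say that $\mu$ is of \emph{finite type} for $P$ if $\nu_\emptyset$ is. For $P=G$ and $\dim A=1$, a homogeneous measure is of finite type exactly when the weight is bounded.

By an \emph{isotropic factor} of $G$ we mean the simply connected cover $L$ of a $\Q$-isotropic almost $\Q$-simple normal subgroup. We can now state the main result.

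\begin{theorem}\label{main}
The locally finite $G(\Q)$-invariant measures on $Z$ are exactly the sums
$$
\mu=\sum_{P\ \mathrm{standard}}\Eis\mu_P,
$$
where $\mu_P$ is $P(\Q)$-invariant and of finite type for $P$. If $\mu$ is homogeneous, the $\mu_P$ can be chosen homogeneous with the same character.

Assume that $\mu$ is $G(\Q)$-ergodic, or homogeneous and $G(\Q)A$-ergodic. Then at least one of the following holds:
\enu{i} $\mu=\Eis\mu_P$ for a proper parabolic subgroup $P$ and a measure $\mu_P$ of finite type for $P$;
\enu{ii} $\mu$ is of finite type for $G$ and is invariant under $L(\A)$ for every isotropic factor $L$.
\end{theorem}

Fix a locally finite $G(\Q)$-invariant measure $\mu$. By weak$^*$ compactness in $L^\infty(Z\times G(\af),\mu\times ds)$, there is an increasing sequence of sets $F$, exhausting the primes, along which the functions $\pi_0\circ q_F$ converge to a function $\pi$ with values in the probability measures on $\PP$. The limit is $G(\Q)$-equivariant, and it is $A$-invariant if $\mu$ is homogeneous. The function $\pi_0\circ q_F$ is right $U$-invariant in $s$ and does not depend on $s_p$ for $p\in F$. Hence $\pi$ does not depend on $s$, and we view it as a function on $Z$. Define a lift $\tilde\nu_E$ of $\nu_E$ by
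$$
\int f\,d\tilde\nu_E=\int_{Z_E}\sum_{P\in\PP}f(q_E,P)\,\pi(\{P\})\,d\mu\,ds,\qquad f\in C_c(G(\A)\times\PP).
$$

\begin{lemma}\label{lift}
The measure $\tilde\nu_E$ is admissible for every finite set $E$ of primes.
\end{lemma}

\bp Replace $\pi$ by $\pi_0\circ q_F$ in the definition of $\tilde\nu_E$, where $F\supset E$. By \eqref{egibbs} the resulting measure is $T\nu_F^\flat$, where $T$ is defined by the Haar measure on $S_{F\setminus E}$. It lifts $\nu_E$, so it is Radon, and it is elementary by Proposition~\ref{cone}. These measures converge to $\tilde\nu_E$ by the definition of $\pi$. \ep

We also need equidistribution of Hecke points. Let $L$ be an isotropic factor. By the adelic mixing theorem of~\cite{gmo}, which extends~\cite{cou}, the matrix coefficients of $L(\A)$ on the functions with zero mean in $L^2(L(\Q)\backslash L(\A))$ vanish at infinity. The next lemma follows from this by the usual thickening argument. For a function $f$ on $X$ let $f^L(x)$ be its mean over the orbit $xL(\A)$. For a compact open subgroup $V\subset L(\af)$ and $s\in G(\af)$ put $\deg s=[V:V\cap sVs^{-1}]$, so that $\deg s=\deg s^{-1}$.

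\begin{lemma}\label{equi}
Let $f\in C_c(A\backslash X)$ and let $C\subset X$ be compact modulo $A$. Then the mean of $(f-f^L)(xus)$ over $u\in V$ tends to zero as $\deg s\to\infty$, uniformly in $x\in C$.
\end{lemma}

\bp Put $V'=s^{-1}Vs$. Let $h$ be the restriction of $f-f^L$ to the orbit $xsL(\A)$, and let $h'$ be its average over $V'$. We have to estimate $h'(xs)$. We may assume that the orbit meets the support of $f$. Then it is parametrized by $l\mapsto lx'$, $l\in L(\Q)\backslash L(\A)$, with $x'$ in a fixed compact set modulo $A$. The resulting functions $h$ lie in a compact subset of $L^2$, so their matrix coefficients decay uniformly. A compact subset of $L(\af)$ is covered by finitely many cosets of $V$, and each of them contains at most a proportion $1/\deg s$ of $V'$. Since $\|h'\|_2^2$ is the mean of $(vh,h)$ over $v\in V'$, we get $\|h'\|_2\to0$.

Given $\delta>0$, there is a neighbourhood $W$ of the identity in $L(\R)$, depending only on $f$ and $\delta$, such that $h'$ varies by at most $\delta$ on $xsV'W=xVWs$. The measure of this set in its orbit equals that of $xVW$ in $xL(\A)$, which is bounded below for $x\in C$. Hence $\limsup|h'(xs)|\le\delta$. \ep

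\bp[Proof of Theorem~\ref{main}] Eisenstein series of measures of finite type are locally finite by Section~\ref{sred}. Conversely, put $\mu_P=\pi(\{P\})\mu$. Equivariance of $\pi$ gives $\mu=\sum_P\Eis\mu_P$. The measure $\nu_\emptyset$ attached to $\mu_P$ is the $P$-component of $\tilde\nu_\emptyset$. It is of finite type by Lemma~\ref{lift} and Proposition~\ref{cone}. This proves the first part.

In the ergodic case each $\Eis\mu_P$ is a multiple of $\mu$. So if (i) fails, then $\pi=\delta_G$ almost everywhere. By Lemma~\ref{lift} and \eqref{etight}, for every $\eps>0$ there is then a set $C$, compact modulo $A$, such that
\begin{equation}\label{etight2}
\int_{X\setminus C}\psi\circ H_G\,d\nu_F\le\eps\int_X\psi\circ H_G\,d\nu_F<\infty
\end{equation}
for all $F$ and all $\psi\ge0$ in $C_c(\aaa_G)$.

Fix $L$. We claim that for almost every $(g,y)$ there are infinitely many $p$ such that $y_p$ does not normalize $L(\Z_p)$. For large $p$, an element normalizing $L(\Z_p)$ maps into $L^{\mathrm{ad}}(\Z_p)$, so right multiplication by it preserves $\alpha\circ H_B$ for the simple roots $\alpha$ of $L$. The conditions defining $R(\cdot)$ split over the simple factors of $G$. So at a point where the claim fails, the finite nonempty set of maximal parabolic subgroups which contain a member of $R(q_F)$ and do not contain the image of $L$ is independent of $F$ for large $F$. At almost every such point $\pi(\{G\})=0$, and the claim follows.

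Fix $E$ and $\psi$. Let $f\in C_c(A\backslash X)$, $|f|\le1$, be invariant under an open subgroup $U'=\prod_pU_p'\subset U$ with $U'_p=U_p$ for $p\notin E$. Let $V$ be the preimage of $U'$ in $L(\af)$. By \eqref{egibbs},
$$
I:=\int_X(f-f^L)\,\psi\circ H_G\,d\nu_E=\int_{S_{F\setminus E}}\int_X(f-f^L)(xt^{-1})\,\psi(H_G(xt^{-1}))\,d\nu_F(x)\,dt.
$$
Here $(f-f^L)(xt^{-1})$ can be replaced by the mean of $(f-f^L)(xut^{-1})$ over $u\in V$. By Lemma~\ref{equi} there is $d$ such that this mean is at most $\eps$ in absolute value when $x\in C$ and $\deg t\ge d$. Applying \eqref{etight2} to the translates of $\psi$, and then \eqref{egibbs} once more, we get
$$
|I|\le3\eps\int_X\psi\circ H_G\,d\nu_E+2\int_{D_F}\psi\circ H_G\circ q_E\,d\mu\,ds,
$$
where $D_F$ is the part of $G(\Q)\backslash Z_E$ on which $\prod_{p\in F\setminus E}\deg(s_p^{-1}y_p)<d$. By the claim and dominated convergence, the last integral tends to zero as $F$ grows. Hence $I=0$.

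Since $\nu_E$ is right $U_p$-invariant for $p\notin E$, it follows that $\nu_E$ is right $L(\A)$-invariant. Its lift to $G(\A)$ is then left $L(\A)$-invariant, as the image of $L(\A)$ is a closed normal unimodular subgroup. Finally,
$$
\mu\Big(D\times\prod_{p\notin E}S_p\Big)=\nu_E\Big(D\times\prod_{p\notin E}U_p\Big)\ \ \text{for}\ \ D\subset G(\R)\times\prod_{p\in E}G(\Q_p).
$$
So for $l\in L(\A)$ the measures $l\mu$ and $\mu$ agree on all such sets when $E$ is large, and therefore coincide. \ep

\section{Positive eigenmeasures of Hecke operators}\label{seigen}

In this section $U=K_f$, and $T$ runs over the Hecke operators defined by the Haar measures on the double cosets of $K_f$. These operators commute. A \emph{Hecke eigenmeasure} is a nonzero right $K_f$-invariant Radon measure $\nu$ such that $T\nu=c(T)\nu$ for all $T$. Necessarily $c(T)>0$.

For $\lambda\in\aaa_P^*$ let $\EE(P,\lambda)$ be the cone of right $K_f$-invariant Radon measures $\omega$ on $G(\A)$ such that $\omega(bD)=e^{\lambda(H_P(b))}\omega(D)$ for $b\in P(\A)$. It is isomorphic to the cone of finite measures on $P(\R)\backslash G(\R)$, and its $K$-invariant elements are the multiples of $e^{\lambda(H_P(g))}dg$. A nonzero $\omega\in\EE(P,\lambda)$ is an eigenmeasure with eigenvalues
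$$
c_{P,\lambda}(T)=\int e^{\lambda(H_P(s))}\,d\kappa(s).
$$
Its image under $H_P\colon P(\Q)\backslash G(\A)\to\aaa_P$ is a multiple of $e^{(\lambda-2\rho_P)(H)}dH$, where $2\rho_P$ is the sum of the roots in $N_P$, counted with multiplicity. Hence $\omega$ is of finite type if and only if $\lambda$ lies in Godement's range
$$
\GG_P=2\rho_P+\aaa_G^*+\sum_{\varpi\in\hat\Delta_P}\R_{>0}\,\varpi.
$$

\begin{theorem}\label{eigen}
The Hecke eigenmeasures on $G(\Q)\backslash G(\A)$ are exactly the measures $\Eis\omega$, where $P$ is a standard parabolic subgroup, $\lambda\in\GG_P$ and $0\ne\omega\in\EE(P,\lambda)$. The pair $(P,\lambda)$ is determined by the eigenvalues. In particular, a $K$-invariant Hecke eigenmeasure is a multiple of
$$
\sum_{\gamma\in P(\Q)\backslash G(\Q)}e^{\lambda(H_P(\gamma g))}\,dg.
$$
\end{theorem}

On the modular curve, for example, the eigenmeasures are the multiples of the hyperbolic area and of its products with the series $E(z,s)$, $s>1$.

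\begin{lemma}\label{satake}
For $\lambda\in\GG_P$ the eigenvalues $c_{P,\lambda}$ determine $(P,\lambda)$. Moreover, there is $T$ such that the vector
$$
v=\int H_P(s)\,e^{\lambda(H_P(s))}\,d\kappa(s)
$$
satisfies $\alpha(v)>0$ for all roots $\alpha$ of $A_P$ in $N_P$.
\end{lemma}

\bp Take a prime $p$ at which $G$ splits and $K_p$ is hyperspecial, and a Borel $\Q_p$-subgroup of $B$. Let $\rho$ be the half-sum of its roots. For $T$ supported at $p$ we have $c_{P,\lambda}(T)=\hat T(\lambda-\rho)$, where $\hat T(\sigma)=\sum_\xi a_\xi e^{\sigma(\xi)}$ is the Satake transform. The coefficients $a_\xi$ are nonnegative and invariant under the Weyl group, and the functions $\hat T$ separate the orbits of this group~\cite{sa}.

Write $\lambda=2\rho_P+\eta$. The longest element of the Weyl group of $M_P$ over $\Q_p$ fixes $\aaa_P^*$ and takes $\lambda-\rho$ to $\sigma=\eta+\rho$, which is strictly dominant. So the eigenvalues determine $\eta$, and $\eta$ determines $\hat\Delta_P$.

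For $\chi\in\aaa_P^*$ we have $\chi(v)=\sum_\xi a_\xi\chi(\xi)e^{\sigma(\xi)}$. Choose $T$ with $a_\xi>0$ for some regular $\xi$. If $\chi$ is replaced by a positive root over $\Q_p$, the sum is strictly positive, as one sees by pairing $\xi$ with its reflection in this root. It remains to note that a positive multiple of $\alpha$, the determinant on its root space, is a sum of positive roots over $\Q_p$. \ep

By a \emph{smoothing} of a measure on $G(\A)/K_f$ we mean its right convolution with a nonnegative function in $C_c^\infty(G(\R))$. We identify it with its smooth density. Smoothing preserves finite type and commutes with $T$, which acts on densities by $(Tw)(g)=\int w(gs)\,d\kappa(s)$. We shall also use Choquet's theorem~\cite{ch} that every element of a closed convex cone of Radon measures on a locally compact second countable space is an integral of extremal elements.

\begin{lemma}\label{deny}
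Let $\omega$ be a left $N_P(\A)P(\Q)$-invariant Hecke eigenmeasure of finite type for $P$. Then $\omega\in\EE(P,\lambda)$ for some $\lambda\in\GG_P$.
\end{lemma}

\bp By Choquet's theorem and the first part of Lemma~\ref{satake}, we may assume that $\omega$ is extremal among the $N_P(\A)P(\Q)$-invariant eigenmeasures with the same eigenvalues $c$. We argue as Choquet and Deny~\cite{cd}. Let $w$ be a smoothing of $\omega$ and $z\in A_P(\af)$. For $b\in P(\A)$ and $k\in K$ we have
$$
w(zbk)=w(bk\cdot k^{-1}zk)\le(Tw)(bk)=c(T)w(bk),
$$
where $T$ is defined by $K_fzK_f$. So the translate of $\omega$ by $z$ is dominated by a multiple of $\omega$, and by extremality is proportional to it. Since $A_P(\Q)A_P(\af)$ is dense in $A_P(\A)$, there is $\lambda\in\aaa_P^*$ such that $w(zg)=e^{\lambda(H_P(z))}w(g)$ for all $z\in A_P(\A)$ and all smoothings $w$.

For almost every $k\in K_\infty$ the function $w_k(m)=e^{-\lambda(H_P(m))}w(mk)$ is integrable on the space $M_P(\Q)A_P(\R)^0\backslash M_P(\A)$, which has finite volume. Let $m(s)$ be the Levi component in an Iwasawa decomposition of $s$. Then
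$$
c(T)w_k(m)=\int w_k(m\,m(s))\,e^{\lambda(H_P(s))}\,d\kappa(s).
$$
Integrating in $m$ we get $c=c_{P,\lambda}$. Thus $w_k$ is a convex combination of its translates by the elements $m(s)$. By strict concavity of $h\mapsto\int\sqrt h$, all these translates equal $w_k$. So $w_k$ is $M_P(\af)$-invariant, and hence constant, because $M_P(\Q)$ is dense in $M_P(\R)$. Therefore $\omega\in\EE(P,\lambda)$, and $\lambda\in\GG_P$ since $\omega$ is of finite type. \ep

\bp[Proof of Theorem~\ref{eigen}] Let $\nu$ be an eigenmeasure on $X$. By Proposition~\ref{cone} its admissible right $K_f$-invariant lifts form a nonempty compact convex set, and the commuting continuous affine maps $c(T)^{-1}T$ preserve this set. By the Markov-Kakutani theorem they have a common fixed point. Its components give $\nu=\sum_P\Eis\omega_P$, where each nonzero $\omega_P$ is an eigenmeasure of finite type with eigenvalues $c$.

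Fix $P$ with $\omega=\omega_P\ne0$. By Lemma~\ref{deny} the average $\bar\omega$ of $\omega$ over $N_P(\Q)\backslash N_P(\A)$ lies in $\EE(P,\lambda)$ for some $\lambda\in\GG_P$. By Lemma~\ref{satake} only one $P$ can occur. It remains to show that $\omega=\bar\omega$, and we may assume that $P\ne G$.

Let $P(\A)^1$ be the kernel of $H_P$ on $P(\A)$. For a right $K_f$-invariant function $h\ge0$ on $P(\Q)\backslash G(\A)$ put
$$
\langle h\rangle(H)=e^{-\lambda(H)}\int_{P(\Q)\backslash P(\A)^1}\int_Kh(be^Hk)\,dk\,db,\qquad H\in\aaa_P.
$$
The Iwasawa decomposition gives $\langle Th\rangle(H)=c(T)\int\langle h\rangle(H+H')\,d\eta_T(H')$, where $\eta_T$ is the image under $H_P$ of the probability measure $c(T)^{-1}e^{\lambda\circ H_P}\kappa$.

Let $w$ and $\bar w$ be the smoothings of $\omega$ and $\bar\omega$ by a function $\phi$. Then $\bar w$ is the constant term of $w$ along $N_P$, and it is bounded by a multiple of $e^{\lambda\circ H_P}$. So the function $r=\langle|w-\bar w|\rangle$ is bounded. Since $c(T)|w-\bar w|\le T|w-\bar w|$, it satisfies
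\begin{equation}\label{esub}
r(H)\le\int r(H+H')\,d\eta_T(H').
\end{equation}

We claim that $r(H)\to0$ when $\alpha(H)\to+\infty$ for all roots $\alpha$ in $N_P$. The points $b$ whose Levi component lies outside a large compact subset of $M_P(\Q)\backslash M_P(\A)^1$ contribute a uniformly small amount. For the remaining points $g=be^Hk$, the proof of Lemma~\ref{thick} shows that $N_P(\A)g\subset N_P(\Q)gWK_f$, where $W\subset G(\R)$ shrinks to the identity. Hence $|w-\bar w|\le o(1)w'$ at these points, where $w'$ is the smoothing of $\omega$ by a function equal to $1$ near the support of $\phi$. As $\langle w'\rangle$ is bounded, the claim follows.

Now take $T$ as in Lemma~\ref{satake} and iterate \eqref{esub}. By the law of large numbers every $\alpha$ tends to $+\infty$ along the random walk with step $\eta_T$. Hence $r=0$, and $\omega=\bar\omega$. \ep

\begin{remark}
These eigenmeasures give examples for Theorem~\ref{main}(i). Let $\lambda\in\GG_P$, and assume that $z_p=\int_{S_p}e^{\lambda(H_P(s))}ds$ is finite for every $p$. The product $\mu_P$ of the measure $e^{\lambda\circ H_P}dg$ on $G(\R)$ and the measures $z_p^{-1}e^{\lambda\circ H_P}dy_p$ is $P(\Q)$-invariant by the product formula. It has $\nu_\emptyset=e^{\lambda\circ H_P}dg$, so $\Eis\mu_P$ is locally finite. The Euler product $\prod_pz_p$ need not converge.
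\end{remark}

\section{The Connes-Marcolli $\GL_n$-system}\label{sgln}

Let now $G=\GL_n$, $U_p=\GL_n(\Z_p)$ and $S_p=\Mat_n(\Z_p)\cap\GL_n(\Q_p)$. Then $A=\R^*_+$, and $Z$ is the set of non zero-divisors in $\Mat_n(\A)$. The group $\GL_n(\A)$ acts on $Z$ also on the right. Consider the C$^*$-algebra attached in~\cite[Section~1]{lln} to the pair $(\GL_n(\Q),\GL_n(\Z))$ and the set $(\GL_n(\R)/\R^*_+)\times\Mat_n(\Zhat)$, with the dynamics defined by $|\det|$. Its regular KMS$_\beta$-weights are the locally finite $\GL_n(\Q)$-invariant measures $\mu$ on $Z$ such that $\mu(Dt)=t^{n\beta}\mu(D)$ for $t\in\R^*_+$.

Let $\sigma_n(D)$ be the number of subgroups of index $D$ in $\Z^n$. This function is multiplicative, $\sum_v\sigma_n(p^v)z^v=\prod_{i=0}^{n-1}(1-p^iz)^{-1}$, and
\begin{equation}\label{esigma}
p^{n-1}\le\frac{\sigma_n(p^{v+1})}{\sigma_n(p^v)}=\frac{p^{v+n}-1}{p^{v+1}-1}\le2p^{n-1}.
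\end{equation}
For $\alpha>n-1$ let $\mu_{n,\alpha}$ be the product over all places of the Haar measures on $\GL_n$ multiplied by $|\det|^\alpha$, normalized so that each $S_p$ has mass one.

Let $0\le m\le n$, $k=n-m$ and $m-1<\alpha\le m$; for $m=0$ we allow only $\alpha=0$. Let $J\subset\GL_n$ be the pointwise stabilizer of $\Q^k\subset\Q^n$. On the set of matrices
\begin{equation}\label{eblock}
\begin{pmatrix}1_k&b\\0&a\end{pmatrix}\in Z
\end{equation}
consider the measure $\theta^0=db\,d\mu_{m,\alpha}(a)$, where $db$ is a Haar measure on $\Mat_{k\times m}(\A)$. For $m=0$ this is a point mass. The measure $\theta^0$ is $J(\Q)$-invariant, and we put
$$
\theta_{m,\alpha}=\sum_{\gamma\in\GL_n(\Q)/J(\Q)}\gamma\theta^0\ \ \text{and}\ \ \Theta_{m,\alpha,\beta}=\int_0^\infty t^{n\beta}(\theta_{m,\alpha}t)\,\frac{dt}t,
$$
where $\theta t$ denotes the image of $\theta$ under $x\mapsto xt$. The measure $\theta_{m,\alpha}$ is locally finite, because $\Mat_{n\times k}(\Q)$ is discrete in $\Mat_{n\times k}(\A)$.

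\begin{theorem}\label{gln}
Let $\beta\in\R$. Up to scalars and right translations by $\GL_n(\A)$, the extremal regular KMS$_\beta$-weights of the $\GL_n$-system are exactly the following:
\enu{i} $\mu_{n,\beta}$, if $n-1<\beta\le n$; it is bounded and of type III$_1$;
\enu{ii} $\Theta_{m,\alpha,\beta}$, where $0<m<n$, $m-1<\alpha\le m$ and $\alpha-m<\beta-n$; these are unbounded and of type II$_\infty$;
\enu{iii} $\Theta_{0,0,\beta}$, if $\beta>n$; it is bounded and of type I$_\infty$.
\end{theorem}

The weights in (i) and (iii) are the known states~\cite{bc,cm,lln,sh}. The type in (i) was found for $n=1$ in~\cite{bc} and for $n=2$ in~\cite{ne}. What is new is the family (ii) and the completeness of the list among all regular weights.

For $x\in Z$ put
$$
W(x)=\{v\in\Q^n\mid x^{-1}v\in\A^n\},
$$
where the inverse is taken at each place. Then $W(\gamma x)=\gamma W(x)$ for $\gamma\in\GL_n(\Q)$. This subspace detects the first alternative of Theorem~\ref{main}.

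\begin{lemma}\label{frozen}
Let $P$ be the upper triangular parabolic subgroup with blocks of sizes $m_1,\dots,m_r$, $r\ge2$. If $\mu$ is $P(\Q)$-invariant and of finite type for $P$, then $W(x)\supset\Q^{m_1}$ for $\mu$-almost all $x$.
\end{lemma}

\bp Identify $\aaa_P$ with $\R^r$ using the determinants of the blocks. On $Z_\emptyset$ we have
$$
H_P(q_\emptyset)=H_P(q_F)+(\log D_1,\dots,\log D_r),
$$
where the $D_i$ are positive integers composed of primes in $F$. For $p\in F$ their $p$-parts depend only on $y_p$ and $s_p$. By \eqref{egibbs} and the Hermite normal form, the conditional weight of $(D_1,\dots,D_r)$, given $q_F$, is
$$
\prod_i\sigma_{m_i}(D_i)D_i^{m_1+\dots+m_{i-1}}.
$$
Let $2,p\in F$ and $2^e\le p<2^{e+1}$. If $p|D_1$, replace $D_1$ by $D_1/p$ and $D_r$ by $2^eD_r$. This operation is injective, and by \eqref{esigma} it multiplies the weight by at least $2^{e(n-1)}/(2p^{m_1-1})\ge2^{-n}p$.

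Let $h$ be the image of $\nu_\emptyset$ under $H_P\colon P(\Q)\backslash G(\A)\to\R^r$, let $C\subset\R^r$ be compact, and put $v_p=(-\log p,0,\dots,0,e\log2)$. We have shown that the part of $P(\Q)\backslash Z_\emptyset$ where $H_P(q_\emptyset)\in C$ and $p|D_1$ has measure at most $2^np^{-1}h(C+v_p)$. The function $\sum_pp^{-1}1_{C+v_p}$ is bounded. On its support $H_G$ is bounded and the fundamental weights are bounded above, so it is $h$-integrable. By the Borel-Cantelli lemma, almost everywhere $p|D_1$ for only finitely many $p$.

Thus for almost every point and all large $p$ we have $y_p=b_pk_p$, where $k_p\in\GL_n(\Z_p)$ and $b_p\in P(\Q_p)$ is an integral matrix whose first block lies in $\GL_{m_1}(\Z_p)$. Then $y_p^{-1}\Z^{m_1}\subset\Z_p^n$. \ep

In the next lemma we have to produce an exponent $\alpha$, since the measure is not assumed homogeneous. The argument is a soft analogue of the local estimates for smooth numbers in~\cite{ht}.

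\begin{lemma}\label{hot}
The ergodic locally finite $\GL_n(\Q)$-invariant measures with $W=0$ almost everywhere are exactly the multiples of $\mu_{n,\alpha}$, $n-1<\alpha\le n$.
\end{lemma}

\bp Let $\mu$ be such a measure. By Lemma~\ref{frozen} and Theorem~\ref{main} it is $\SL_n(\A)$-invariant. Let $\tau$ be the Radon measure on $\R^*_+\times\Zhat$ obtained from $\SL_n(\Z)\backslash(\GL_n^+(\R)\times Y_0)$ by applying $\det$. At each place $\SL_n$ acts simply transitively on the matrices with a given nonzero determinant. So the conditional measures on the fibers of $\det$ do not depend on $\mu$, and $\tau$ determines $\mu$. The integral matrices with a given determinant of valuation $v$ form $\sigma_n(p^v)$ orbits of $\SL_n(\Z_p)$. Invariance under $\operatorname{diag}(p,1,\dots,1)$ therefore gives
\begin{equation}\label{escale}
\tau(pD)=\int_D\frac{\sigma_n(p^{v_p(d)+1})}{\sigma_n(p^{v_p(d)})}\,d\tau(r,d).
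\end{equation}
By \eqref{esigma}, the measure $\tau'=r^{1-n}\tau$ satisfies $\tau'(D)\le\tau'(pD)\le2\tau'(D)$. Since $W=0$, almost every $d$ is divisible by infinitely many primes.

Let $f\ge0$ be a continuous compactly supported function on $\R^*_+\times\Zhat$ which depends on $d$ only modulo $l$. Let $I$ be the set of primes in $(l,z]$, and let $w(d)$ be the number of $p\in I$ dividing $d$. Put
$$
j(f)=\int\frac1{w(d)+1}\sum_{p\in I}f(pr,pd)\,d\tau'(r,d).
$$
We have $1_{\{w\ge1\}}=\sum_{p\in I}1_{\{p|d\}}/w$, and $(w(d)+1)/2\le w(pd)\le w(d)+1$ for $p\in I$. Hence
\begin{equation}\label{ecompare}
j(f)\le\int_{\{w\ge1\}}f\,d\tau'\le4j(f).
\end{equation}

Fix $\xi\in(0,1]$, $u\in\Zhat^*$ and $\delta>0$. By the prime number theorem in arithmetic progressions there is a map $p\mapsto p'$ from the sufficiently large primes to the primes greater than $l$ such that
$$
p'\le\xi p\le(1+\delta)p'\ \ \text{and}\ \ p'\equiv up\bmod l,
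$$
and which is at most $c_\xi$-to-one, with $c_\xi$ depending only on $\xi$. Put $f'(r,d)=f(\xi r,ud)$ and $f^\delta(r,d)=\sup_{1\le t\le1+\delta}f(tr,d)$. Then $f'(pr,pd)\le f^\delta(p'r,p'd)$. As $z\to\infty$ we have $w\to\infty$ almost everywhere, so the finitely many remaining primes contribute $o(1)$ to $j(f')$. Thus $j(f')\le c_\xi j(f^\delta)+o(1)$. Using \eqref{ecompare} and letting $z\to\infty$ and then $\delta\to0$, we obtain
$$
\int f'\,d\tau'\le4c_\xi\int f\,d\tau'.
$$

So the translate of $\mu$ by $\operatorname{diag}((\xi,u),1,\dots,1)$ is dominated by a multiple of $\mu$. It is $\GL_n(\Q)$-invariant, because $\mu$ is $\SL_n(\A)$-invariant. By ergodicity it is proportional to $\mu$. It follows that $\tau=r^{\alpha-1}dr\times\tau_f$ for some $\alpha\in\R$ and a finite $\Zhat^*$-invariant measure $\tau_f$. By \eqref{escale} the valuations $v_p(d)$ are independent under $\tau_f$, with weights proportional to $\sigma_n(p^v)p^{-\alpha v}$. Hence $\alpha>n-1$, and $\mu$ is a multiple of $\mu_{n,\alpha}$. Since $d$ has infinitely many prime divisors, $\alpha\le n$.

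Conversely, let $n-1<\alpha\le n$ and $0\ne v\in\Q^n$. Under $\mu_{n,\alpha}$ the events $v\notin y_p\Z_p^n$ are independent on $Y_0$, and for large $p$ their probabilities are at least a constant times $p^{n-1-\alpha}$. So $W=0$ almost everywhere. By the first part, the ergodic components of $\mu_{n,\alpha}$ are multiples of measures $\mu_{n,\alpha'}$. Homogeneity forces $\alpha'=\alpha$, so $\mu_{n,\alpha}$ is ergodic. \ep

\begin{lemma}\label{erg}
Up to scalars and right translations by $\GL_n(\A)$, the ergodic locally finite $\GL_n(\Q)$-invariant measures on $Z$ are exactly the measures $\theta_{m,\alpha}$.
\end{lemma}

\bp Let $\mu$ be ergodic. Then $k=\dim W$ is constant. On the set $\{W=\Q^k\}$ let $u(x)\in\Mat_{n\times k}(\A)$ consist of the first $k$ columns of $x^{-1}$. This matrix has a left inverse over $\A$. So its orbit under $\GL_k(\Q)$ is discrete, and it can be completed to an element of $\GL_n(\A)$. The stabilizer of $\Q^k$ acts on $u(x)$ through $\GL_k(\Q)$, so by ergodicity the orbit of $u(x)$ is constant. After a right translation we therefore have $\mu=\sum_{\gamma\in\GL_n(\Q)/J(\Q)}\gamma\theta$, where $\theta$ is an ergodic locally finite $J(\Q)$-invariant measure on the matrices \eqref{eblock} with $W(a)=0$.

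The condition $W(a)=0$ says that the group of rows $\Q^ma$ has trivial annihilator in $\A^m$, so this group is dense. The conditional measures of $\theta$ in $b$ are Radon and invariant under $b\mapsto b+\gamma a$, $\gamma\in\Mat_{k\times m}(\Q)$. Hence they are Haar measures. Thus $\theta=db\,d\mu'(a)$, and Lemma~\ref{hot} applies to $\mu'$. The same density argument shows that every $\theta_{m,\alpha}$ is ergodic. \ep

\bp[Proof of Theorem~\ref{gln}] The extremal weights are the measures which are ergodic for $\GL_n(\Q)\times\R^*_+$. Let $\Theta$ be one of them, and let $k=\dim W$. If $k=0$, then by Lemma~\ref{hot} it is an integral of the measures $\mu_{n,\alpha}$. Homogeneity forces $\alpha=\beta$, and we get (i).

Let $k>0$. Denote by $\ell(x)$ the adelic norm of $x^{-1}v_1\wedge\dots\wedge x^{-1}v_k$, where $v_1,\dots,v_k$ is a basis of $W(x)$. The function $\ell$ is $\GL_n(\Q)$-invariant, and $\ell(xt)=t^{-k}\ell(x)$. Hence $\Theta=\int t^{n\beta}(\theta t)\,dt/t$ for an ergodic locally finite invariant measure $\theta$ on $\{\ell=1\}$. By Lemma~\ref{erg} we may assume that $\Theta=\Theta_{m,\alpha,\beta}$. Conversely, these measures are ergodic, and we have to decide when they are locally finite.

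Let $0\ne f\ge0$ be in $C_c(\GL_n(\R))$. The cosets $\gamma J(\Q)$ which contribute to the integral of $f\otimes1_{Y_0}$ correspond to the matrices $v\in\Mat_{n\times k}(\Z)$ of rank $k$. We can take $\gamma=\gamma_0\operatorname{diag}(c,1_m)$, where $\gamma_0\in\GL_n(\Z)$ and $|\det c|=D(v)$ is the index in $\Z^k$ of the row lattice of $v$. The integrality condition on $b$ gives a factor $D(v)^m$. The change of variables at the infinite place gives a factor $t^{-nm}D(v)^{-m}(t^nD(v))^{m-\alpha}$. So, up to a constant,
$$
\int f\otimes1_{Y_0}\,d(\theta_{m,\alpha}t)=t^{-n\alpha}\sum_vD(v)^{m-\alpha}\Phi(tv),
$$
where $\Phi(u)=\int_{\Mat_{n\times m}(\R)}f(u,w)|\det(u,w)|^{\alpha-m}dw$.

The sum vanishes for large $t$. We claim that it has exact order $t^{-nk}$ as $t\to0$. The lower bound, and the case $m=0$, follow by comparison with a Riemann sum. A lattice of index $D$ in $\Z^k$ which is generated by vectors of length $O(1/t)$ contains $O(t^{-k}/D)$ such vectors. So for $m>0$ the sum is at most a constant times
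$$
t^{-nk}\sum_D\sigma_k(D)D^{m-\alpha-n}=t^{-nk}\sum_D\sigma_k(D)D^{-k-\alpha},
$$
and the series converges because $\alpha>0$. Hence $\Theta_{m,\alpha,\beta}$ is locally finite if and only if $\beta>\alpha+k$. This gives (ii) and (iii).

A weight is bounded if and only if the set $\GL_n(\Z)\backslash(\{r\le|\det g|\le2r\}\times Y_0)$ has finite measure. This is clear in (i), and in (iii) it follows from $\sum_D\sigma_n(D)D^{-\beta}<\infty$. In (ii) the term $\theta^0$ alone gives this set a $\theta_{m,\alpha}$-measure proportional to $r^{\alpha+k}$. So its $\Theta$-measure is at least a constant times $\int_0^\infty t^{n(\beta-\alpha-k)}dt/t=\infty$.

Finally, by~\cite[Remark~2.3]{lln} the von Neumann algebra of a weight is a corner of the crossed product for the free action of $\GL_n(\Q)$ on $Z/\R^*_+$. In (i) the Maharam extension of this action is the action on $(Z,\mu_{n,\beta})$. It is ergodic by Lemma~\ref{hot}, so the type is III$_1$. In (ii) and (iii) the measure $\theta_{m,\alpha}$ lives on a level set of $\ell$, so it projects to a $\sigma$-finite invariant measure on $Z/\R^*_+$ in the measure class of the weight. This measure is infinite on the unit space, and it is atomic exactly when $m=0$. \ep

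\begin{remark}
The original system of Connes and Marcolli uses the upper halfplane, so its weights correspond to the measures invariant under the right action of $\operatorname{SO}_2(\R)$. Thus its unbounded extremal regular KMS$_\beta$-weights are indexed, up to scalars, by a number $\alpha\in(0,1]$ with $\alpha<\beta-1$ and by the finite part of $u(x)$ modulo $\Q^*$, that is, by a primitive vector in $\Zhat^2$ up to sign. In particular, for weights the symmetry $\GL_2(\Zhat)$ is broken as soon as $\beta>1$, while for states it survives up to $\beta=2$. The condition on $\alpha$ is the convergence condition $s>1$ for the Eisenstein series with parameter $s=\beta-\alpha$.
\end{remark}

\begin{remark}
There are also weights concentrated on zero-divisors. For $n=2$ and $\beta>1$ one gets an example by letting $\theta^0$ be concentrated on the matrices \eqref{eblock} with $a_f=b_f=0$, with density $|a_\infty|^{-1}$ at the infinite place. We expect that such weights are Eisenstein series as well. Formula \eqref{egibbs} is not available for them, and we have not proved this.
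\end{remark}

\end{document}
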